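\documentclass[twocolumn, nofootinbib, amsmath, amssymb]{revtex4}

\begin{document}

\title{Optimal bounds on the running of gauge couplings due to quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

Whether quantum gravity drives gauge couplings towards asymptotic
freedom is still disputed, because the term of the $\beta$ function
linear in the coupling changes with the regulator and the gauge. It
has been proposed that a running space-time dimension
$4-\varepsilon(E)$ produces such a term, equal to $-\varepsilon g$,
but this was inferred from dimensional regularization and only for
small $\varepsilon$. We define the coupling by the response to a
flux, which needs neither gauge fixing nor a background metric, and
treat the geometry without any expansion. For a space-time that is
an arbitrary subset of a four-torus with an arbitrary metric, we
prove that gravity multiplies $g^2$ by a factor not exceeding
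$[2\exp(\int\varepsilon\,d\ln E)-1]^{-1}$, and that this bound is
optimal for every $\varepsilon(E)$. For a random fractal with round
holes in a large flat box we prove that the gravitational term is at
most $-\varepsilon g$ at each scale, however large $\varepsilon$ is.
Fluctuations of the metric alone give exactly no correction, while
bubbles carrying two-cycles give a correction of the opposite sign.

\end{abstract}

\maketitle

\subsection*{\textsf{Introduction}}

Gravity couples to all gauge fields alike, so its leading
contribution to the running of a gauge coupling should be universal
and linear in the coupling,
\begin{equation}\label{beta}
\beta=-\frac{b_0g^3}{(4\pi)^2}+\beta_{\rm grav}\,,\qquad
\beta_{\rm grav}=-f_g(E)\,g~.
\end{equation}
A positive $f_g$ pushes every gauge theory towards asymptotic
freedom. Within the effective field theory of gravity
\cite{Donoghue}, Robinson and Wilczek obtained
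$f_g=(3/\pi)(E/E_P)^2$ \cite{RW}. This value was soon shown to be
gauge dependent \cite{Pietrykowski}, and other one-loop calculations
gave zero \cite{Toms}. A nonzero value was later found again
\cite{Toms2}, and its physical meaning was in turn disputed
\cite{ADE}. Narain and Anishetty gave a formal on-shell argument,
based on electric-magnetic duality, that $f_g$ vanishes to all loops
\cite{NA}. Truncations of the functional renormalization group give
$f_g\ge0$ \cite{FRG}, and a large enough value would remove the
abelian Landau pole \cite{HR}; see \cite{Eichhorn} for a review.
Recent calculations still depend on the regulator and on the gauge
parameter \cite{Giacometti}.

Maziashvili \cite{M} proposed that $f_g$ originates in the running
of the space-time dimension \cite{AJL}. In that paper space-time is
a subset of a four-dimensional box, with box-counting dimension
$4-\varepsilon(E)$. Inserting $\varepsilon(E)$ in the formulas of
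dimensional regularization led to $\beta_{\rm grav}=-\varepsilon g$
for $\varepsilon\ll1$. Related ideas appear in \cite{SC,ES}. This
substitution does not involve a gauge field living on the set in
question. Moreover, the canonical dimension of $g$ in
$4-\varepsilon$ dimensions is $\varepsilon/2$, so even the
coefficient is in doubt.

Here we put the gauge field on the set itself. With $g_{\rm IR}$
denoting the coupling at large distances, and with the term $b_0$
left aside, we prove for any set and any metric on the torus that
\begin{equation}\label{main}
\frac{g^2(E)}{g^2_{\rm IR}}\,\le\,
\left[2\exp\left(\int_0^E\varepsilon(\xi)\,\frac{d\xi}{\xi}\right)
-1\right]^{-1}.
\end{equation}
No expansion in $\varepsilon$ or in Newton's constant is made, and
no better bound in terms of $\varepsilon(E)$ exists. For a random
fractal with round holes we prove the stronger statement
$\beta_{\rm grav}\le-\varepsilon g$, scale by scale and for
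$\varepsilon$ of any size. We also determine the sign of the
correction for closed geometries of arbitrary topology.

Our methods come from the theory of composite media.
Eq.~(\ref{main}) is an analogue of the Hashin--Shtrikman bound for a
two-dimensional conductor with holes \cite{HS}. Its proof uses
$\int F\wedge F$ in the way null Lagrangians are used in the
translation method of Tartar, Murat, Lurie and Cherkaev
\cite{Milton}. Homogenization of differential forms, including the
extension of Keller--Dykhne duality \cite{KD}, is treated in
\cite{Dario}, and photons in a dilute gas of space-time defects were
studied in \cite{BK}. To our knowledge, the bound on a curved
four-manifold, the scale by scale bound without separation of
scales, and their consequences for $\beta_{\rm grav}$ are new.

\subsection*{\textsf{Running dimension and running coupling}}

Let us start from a periodic Euclidean box $T^4$ of side $l$, in
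units $l=1$. To allow for fluctuations we replace it by a closed
oriented four-manifold $M$ with a smooth map of degree one onto
$T^4$. The pull-backs of $dx^\mu\wedge dx^\nu$ are six closed forms
$\varphi_a$. The matrix $I_{ab}=\int_M\varphi_a\wedge\varphi_b$ is
the same as on the torus, so $|\det I|=1$. Except in the section on
topology we assume that the second Betti number is $b_2(M)=6$. This
covers the torus with any number of wormholes $S^1\times S^3$. The
metric need only be measurable and lie between two constant positive
multiples of a smooth one, so piecewise flat metrics are allowed.
For two-forms we write $|F|^2=\frac12F_{\mu\nu}F^{\mu\nu}$,
$(F,F')=\int_MF\wedge*F'$ and $\|F\|^2=(F,F)$.

As in \cite{M}, space-time may occupy only a part of the box. At
resolution $1/E$ it is a measurable set $\mathcal F_E\subseteq M$,
which starts from $M$ at $E=0$ and shrinks as $E$ grows. The basic
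example is the $1/E$-neighborhood of a closed fractal $\mathcal F$.
The Maxwell action is $(2g^2)^{-1}\int_{\mathcal F_E}|F|^2$, and no
condition is imposed at the boundary.

To measure the coupling we apply a flux $\varphi=\sum
m_a\varphi_a$, that is, we put $F=\varphi+dA$. The integral over $A$
is Gaussian and its determinant does not depend on $\varphi$. Hence
the flux multiplies the partition function by exactly
$\exp[-Q(\varphi)/2g^2]$, where
\begin{equation}\label{Q}
Q(\varphi)=\inf_A\int_{\mathcal F_E}|\varphi+dA|^2
=\sum_{a,b}Q_{ab}\,m_am_b
\end{equation}
and $A$ runs over smooth one-forms on $M$.\footnote{We work in the
topologically trivial sector. The other sectors come in pairs of
opposite flux, so including them multiplies the exponential by an
average of hyperbolic cosines. This can only lower the response.}
The response $Q/g^2$ is the helicity modulus used in lattice gauge
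theory \cite{VdF}. Its normalization is fixed by flux quantization,
and it depends on no choice of gauge or coordinates. To remove the
dependence on the shape of the box we take the determinant,
\[
\frac1{g^2_{\rm IR}}=\frac{Z(E)}{g^2(E)}\,,\qquad Z=(\det Q)^{1/6}~.
\]
Following Wilson, the running coupling $g(E)$ is the one that must
be used on $\mathcal F_E$ to keep $g_{\rm IR}$ fixed. Thus
\begin{equation}\label{defbeta}
g^2(E)=g^2_{\rm IR}Z(E)\,,\qquad
\beta_{\rm grav}=\frac g2\,\frac{d\ln Z}{d\ln E}~.
\end{equation}
Charged matter and nonabelian vertices bring extra powers of $g^2$,
so the linear term is the same for all gauge groups \cite{NA}. At
fixed metric the integral in Eq.~(\ref{Q}) decreases when the set
shrinks, and therefore $\beta_{\rm grav}\le0$ at every scale.

We shall need the Hodge decomposition. Let $\mathcal D$ be the $L^2$
closure of the forms $dA$. The closed forms are those with
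$\int F\wedge dA=0$ for all $A$, so they make up the space
$(*\mathcal D)^\perp\supset\mathcal D$. Neither space depends on the
metric, and Hodge's theorem for a smooth metric identifies their
quotient with $H^2(M,\mathbb R)$. For our metric we therefore have
the orthogonal sum
\begin{equation}\label{hodge}
L^2=\mathcal H\oplus\mathcal D\oplus*\mathcal D\,,\qquad
\mathcal H\cong H^2(M,\mathbb R)~.
\end{equation}
The star is an orthogonal involution that exchanges the last two
summands. It therefore preserves $\mathcal H$ and splits it into
self-dual and anti-self-dual parts $\mathcal H^\pm$.

Let $h_a\in\mathcal H$ represent $\varphi_a$, let
$G_{ab}=(h_a,h_b)$, and let $S$ be the matrix of the star in this
basis. Then $G=IS$ and $S^2=1$, as is familiar from abelian duality
\cite{Witten}. Since $G$ is positive, $\det G=1$. When
$\mathcal F_E=M$ we have $Q=G$, so that
\begin{equation}\label{one}
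Z=1\quad\mbox{for every metric on }M~.
\end{equation}
This is an exact form of the conclusion of \cite{NA}. It holds for
each geometry separately and excludes a finite renormalization too.

It remains to define the dimension. The Maxwell action is Weyl
invariant, so the missing volume has to be measured in a Weyl
invariant way. With $e_1,\dots,e_6$ any orthonormal basis of
$\mathcal H$, we put
\begin{equation}\label{v}
v(E)=\frac16\sum_a\int_{\mathcal F_E}|e_a|^2\,,\qquad
\varepsilon(E)=-\frac{d\ln v}{d\ln E}~.
\end{equation}
The measure used here has total mass one and is modeled on the
Bergman measure of a Riemann surface. On the flat torus the $e_a$
are constant and $v$ is the ordinary volume of $\mathcal F_E$. For
the neighborhood of a fractal this volume is comparable with
$NE^{-4}$, where $N$ cells of side $1/E$ are needed to cover
$\mathcal F$. Thus $4-\varepsilon(E)$ is the running box-counting
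dimension \cite{Falconer}. For any fixed smooth metric, $v$ is at
most a constant times the Riemannian volume of $\mathcal F_E$. If
the set is random and, given the metric, all points belong to it
with the same probability, then $\langle v\rangle$ equals this
probability whatever the metric is.

For an ensemble of geometries we replace $\ln Z$ and $v$ by their
averages. The weight may be any probability measure. In particular
it may contain the determinant of the gauge field.

\subsection*{\textsf{Optimal bound on the gravitational correction}}

Let $V=M\setminus\mathcal F_E$ be the missing set and $\chi_V$ its
indicator function. Define symmetric operators $K$ and $W$ on
$\mathcal H$ by
\[
(h,Kh)=\inf_{\alpha\in\mathcal D}\int_{\mathcal F_E}|h+\alpha|^2\,,
\quad (h,Wh)=\int_V|h|^2~.
\]
Since $Q_{ab}=(h_a,Kh_b)$ and $\det G=1$, we have $Z^6=\det K$. The
form $Wh$ is the projection of $\chi_Vh$ on $\mathcal H$. Clearly
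$0\le W\le1$ and ${\rm tr}\,W=6(1-v)$. Self-dual and anti-self-dual
forms are orthogonal at each point, so $W$ preserves
$\mathcal H^\pm$.

Take $h\in\mathcal H^+$ and let $u=(1+W)^{-1}h$. The form $\chi_Vu$
is self-dual, so its decomposition (\ref{hodge}) reads
\[
\chi_Vu=Wu+\alpha+*\alpha\,,\qquad\alpha\in\mathcal D~.
\]
As a trial field we choose $F=h+2\alpha$. Writing
$F^\pm=(F\pm*F)/2$, we find
\[
F^+=h+\chi_Vu-Wu=(1+\chi_V)\,u~,
\]
and consequently
\[
\int_{\mathcal F_E}|F^+|^2=\big(u,(1-W)u\big)\,,\quad
\|F^+\|^2=\big(u,(1+3W)u\big).
\]
We do not know $F^-$, but its norm is fixed by topology. Indeed,
\[
\|F^+\|^2-\|F^-\|^2=\int_MF\wedge F=\int_Mh\wedge h=\|h\|^2~,
\]
and $\|h\|^2=(u,(1+W)^2u)$. Hence $\|F^-\|^2=(u,(W-W^2)u)$. The
integral of $|F^-|^2$ over $\mathcal F_E$ cannot exceed this, so
\begin{equation}\label{block}
(h,Kh)\le\big(u,(1-W^2)u\big)=\Big(h,\frac{1-W}{1+W}\,h\Big)~.
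\end{equation}
Reversing the orientation of $M$ leaves $K$ and $W$ unchanged and
gives the same inequality on $\mathcal H^-$.

The operator $K$ may mix $\mathcal H^+$ with $\mathcal H^-$. By
Fischer's inequality, however, the determinant of a positive
semidefinite matrix is at most the product of the determinants of
its diagonal blocks \cite{HJ}. In terms of the eigenvalues $w_a$ of
$W$, Eq.~(\ref{block}) thus gives
\[
Z^6\le\prod_{a=1}^6\frac{1-w_a}{1+w_a}~.
\]
If some $w_a=1$, then $Z=0$. Otherwise we use the concavity of
$\ln[(1-w)/(1+w)]$ on $[0,1)$ and the fact that the mean of the
$w_a$ is $1-v$. In both cases, \emph{for every metric and every
measurable set,}
\begin{equation}\label{bound}
Z\le\frac{v}{2-v}~.
\end{equation}
The logarithm of the right-hand side is concave in $v$, so the bound
also holds for every ensemble. By Eqs.~(\ref{defbeta}) and (\ref{v})
it is the same as Eq.~(\ref{main}). Equivalently, the coupling never
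exceeds the one that runs from $g_{\rm IR}$ with
\begin{equation}\label{extremal}
\beta_{\rm grav}=-\frac{\varepsilon(E)}{2-v(E)}\;g~.
\end{equation}

Let us show that the bound is optimal. It is enough to consider the
flat torus. Suppose that for each constant $\varphi$ there is a form
$J$ that vanishes outside $\mathcal F_E$, has mean value $\varphi$,
and obeys $d*J=0$ and $\|J\|^2=\kappa|\varphi|^2$. Then
$(J,\varphi+dA)=|\varphi|^2$ for all $A$, and the Schwarz inequality
gives $Q(\varphi)\ge|\varphi|^2/\kappa$. Hence
\begin{equation}\label{lower}
Z\ge1/\kappa~.
\end{equation}

First we adapt the coated spheres of \cite{HS}. Take disjoint balls
$B_i$ of radii $R_i$ and remove from each a concentric ball of
radius $\lambda_iR_i$, where $\lambda_i\le\lambda<1$. Put
$k=*\varphi$. In coordinates centered on $B_i$ we have $k=da$ with
$a=\frac12k_{\mu\nu}x^\mu dx^\nu$. We choose $*J=k$ outside the
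balls, $*J=0$ in the holes, and
\[
*J=d(\psi a)\,,\qquad
\psi=\frac{1-(\lambda_iR_i/r)^4}{1-\lambda_i^4}
\]
in the shells. As $\psi$ is $0$ on the inner sphere and $1$ on the
outer one, $*J-k$ is exact. Thus $*J$ is closed and $J$ has mean
$\varphi$. Let $k_r=dr\wedge\iota_{\partial_r}k$ be the radial part
of $k$. Then $dr\wedge a=rk_r/2$, and in a shell
\[
*J=\frac{k-(\lambda_iR_i/r)^4\,(k-2k_r)}{1-\lambda_i^4}~.
\]
Here $|k-2k_r|=|k|$, and the cross term in $|J|^2$ integrates to
zero because $|k_r|^2$ has angular mean $|k|^2/2$. The integrals of
$1$ and of $(\lambda_iR_i/r)^8$ over the shell are
$(1-\lambda_i^4)|B_i|$ and $\lambda_i^4(1-\lambda_i^4)|B_i|$, where
$|B_i|$ is the volume. Therefore
\[
\kappa=1+2\sum_i\frac{\lambda_i^4|B_i|}{1-\lambda_i^4}~.
\]
Since $\sum\lambda_i^4|B_i|=1-v$, Eqs.~(\ref{bound}) and
(\ref{lower}) give
\begin{equation}\label{twosided}
1+\frac{2(1-v)}{v}\,\le\,\frac1Z\,\le\,1+\frac{2(1-v)}{1-\lambda^4}~.
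\end{equation}
By Vitali's covering theorem any open set can be filled, up to zero
volume, by countably many disjoint balls of arbitrarily small radii.
Fill the torus in this way and put $\lambda_i^4=1-v(E)$ for all $i$.
The two sides of Eq.~(\ref{twosided}) then coincide. Thus for every
prescribed $\varepsilon(E)\ge0$ there is a shrinking family of sets
for which Eq.~(\ref{extremal}) is exact at all $E$.

Eq.~(\ref{twosided}) also shows that any well separated round holes,
$\lambda\ll1$, give $\ln Z=2\ln v\,[1+O(\lambda^4)]$. This is the
integrated form of $\beta_{\rm grav}=-\varepsilon g$.

In the opposite regime, $v\to0$, the bound is approached by the
neighborhoods of a fixed fractal. Suppose that for each pair
$\mu<\nu$ the set $\mathcal F_E$ contains a set $U_{\mu\nu}$ of
volume $s$ defined by a condition on the other two coordinates. Then
\[
J=\frac1s\sum_{\mu<\nu}\chi_{U_{\mu\nu}}\,\varphi_{\mu\nu}\,
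dx^\mu\wedge dx^\nu
\]
obeys $d*J=0$ and has $\kappa=1/s$, so $Z\ge s$. Now let
$\mathcal F$ consist of the points with at least one coordinate in a
Cantor set $C$, and let $c$ be the length of the $1/E$-neighborhood
of $C$. Then $v=1-(1-c)^4$, and we may take $s=1-(1-c)^2\ge v/2$.
Hence
\[
\frac v2\le Z\le\frac v{2-v}~,
\]
and Eq.~(\ref{bound}) is asymptotically exact, including its
constant. These fractals have dimension $3+\dim C$. If instead $C$
is a closed subset of the two-torus and $\mathcal F$ consists of the
points with some pair of coordinates in $C$, then $s\ge v/6$. So the
power law $g^2\sim E^{-\varepsilon}$ is attained for every dimension
between two and four.

Below dimension two the field cannot carry flux at all. The
projection of such a closed set on the $(x^1,x^2)$ torus misses a
disk, and so does the projection of its $1/E$-neighborhood for large
$E$. The form $dx^1\wedge dx^2$ is cohomologous to a form supported
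over this disk, so $Z=0$.

\subsection*{\textsf{The $\beta$ function of a random fractal}}

The last examples are made of planes that cross the whole box. Let
us now consider a space-time from which pieces are removed locally
and independently at each scale. We use Mandelbrot's curdling
\cite{Mandelbrot}, with balls in place of cubic cells, on the flat
torus.

Choose scales $8\le E_1<E_2<\dots$ and start from
$\mathcal F_{E_1}=T^4$. At the step $E_n$, fill the current set, up
to zero volume, by disjoint open balls $B_i$ that lie in it and have
radii at most $1/E_n$. Remove each ball independently with
probability $p$, which may depend on $n$. The surviving balls fill
the new set, so the step can be repeated. The mean volume is
multiplied by $1-p$, and the finite difference form of
Eq.~(\ref{v}) is
\begin{equation}\label{p}
p=\varepsilon(E_n)\,\Delta\ln E\,,\qquad
\Delta\ln E=\ln\frac{E_{n+1}}{E_n}~.
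\end{equation}
The scales need not be separated, and new holes may touch each other
or the old ones.

Fix the set $\mathcal F_{E_n}$, its filling, and a flux $\varphi$.
Let $F\in L^2(\mathcal F_{E_n})$ be the limit of a minimizing
sequence in Eq.~(\ref{Q}). It is orthogonal on $\mathcal F_{E_n}$ to
all of $\mathcal D$, and in each $B_i$ it satisfies $dF=d*F=0$. With
$q_i=\int_{B_i}|F|^2$ we have $\sum q_i=Q(\varphi)$.

We first construct forms $\alpha_i\in\mathcal D$ such that
\begin{equation}\label{ext}
\alpha_i=F\ \mbox{ in }B_i\,,\qquad\|\alpha_i\|^2\le(2+\eta)\,q_i~,
\end{equation}
where $\eta={\rm const}/(E_nl)^2$ with an absolute constant. Let $R$
be the radius of $B_i$, and suppose for the moment that $F$ is
smooth up to its boundary. Write $F=dA$ in the radial gauge, and
continue $A$ outside the ball as $\sigma^*A$, where $\sigma$ is the
inversion in the boundary sphere. The inversion fixes this sphere,
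so the tangential part of $A$ is continuous and $dA$ has no surface
term. Outside the ball $dA=\sigma^*F$. The action is conformally
invariant in four dimensions, so the exterior contributes exactly as
much as the interior, and $\int_{\mathbb R^4}|dA|^2=2q_i$.

To fit this field in the torus we put $\alpha_i=d(\theta A)$, where
the smooth function $\theta$ falls from $1$ at $r=l/4$ to $0$ at
$r=l/2$. The components of $F$ are harmonic, so the mean value
property gives $|F|\le{\rm const}\,\sqrt{q_i}/R^2$ for $r\le R/2$.
There $|A|\le{\rm const}\,r\sqrt{q_i}/R^2$, which implies
$|\sigma^*A|\le{\rm const}\,R^2\sqrt{q_i}/r^3$ for $r\ge2R$. Hence
$\|d\theta\wedge A\|\le{\rm const}\,(R/l)^2\sqrt{q_i}$, and
Eq.~(\ref{ext}) follows. A general $F$ is the $L^2(B_i)$ limit of
its pull-backs under the dilations $x\to\tau x$, $\tau\uparrow1$,
which are smooth up to the boundary. The construction is linear and
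bounded, so it passes to this limit.

Let $\zeta_i=1$ if $B_i$ is removed and $\zeta_i=0$ otherwise. On
the new set we use the trial field $F+\alpha$, where
\[
\alpha=\frac1{1+p}\sum_i(\zeta_i-p)\,\alpha_i~.
\]
The terms are independent and have mean zero, so the sum converges
in mean square and
\[
\big\langle\|\alpha\|^2\big\rangle\le
\frac{(2+\eta)\,p(1-p)}{(1+p)^2}\,Q(\varphi)~.
\]
Since $F$ is orthogonal to $\alpha$ on the old set, the new response
$Q'$ satisfies
\[
Q'(\varphi)\le Q(\varphi)+\|\alpha\|^2
-\sum_i\zeta_i\int_{B_i}|F+\alpha|^2~.
\]
Given that $\zeta_i=1$, the mean of $F+\alpha$ in $B_i$ is
$2F/(1+p)$. By Jensen's inequality the $i$th term of the sum
therefore has mean at least $4p\,q_i/(1+p)^2$. Collecting the terms,
\[
\langle Q'(\varphi)\rangle\le
\frac{1-p}{1+p}\left(1+\frac{\eta p}{1+p}\right)Q(\varphi)
\le e^{-(2-\eta)p}\,Q(\varphi).
\]
This holds for all $\varphi$, so it is an inequality between
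matrices. As $\ln\det$ is concave and increasing,
\[
\langle\ln Z'\rangle\le\ln Z-(2-\eta)\,p~.
\]
We average over the earlier steps and use Eqs.~(\ref{defbeta}) and
(\ref{p}). \emph{At every step, as long as the coupling has not
vanished,}
\begin{equation}\label{local}
\frac{\Delta\ln g}{\Delta\ln E}\,\le\,
-\,\varepsilon(E)\left[1-\frac{\rm const}{(El)^2}\right].
\end{equation}
The steps may be arbitrarily short. In a large box this is
$\beta_{\rm grav}\le-\varepsilon g$, with no restriction on
$\varepsilon$ or on the volume already lost. The coupling falls at
least twice as fast as continuation to $4-\varepsilon$ dimensions
would suggest. In the theory of composites the corresponding law
$Z=v^2$ comes from Bruggeman's differential scheme, which is
justified when successive scales are widely separated
\cite{Milton}. For the inequality, conformal invariance has made
that assumption unnecessary.

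\subsection*{\textsf{Fluctuations of topology}}

Now let nothing be missing, $\mathcal F_E=M$, but allow $b_2(M)>6$,
as in the bubble picture of space-time foam \cite{HPP}. Complete the
$h_a$ to a basis of $\mathcal H$ by forms whose intersection numbers
with all the $h_a$ vanish. The Gram matrix and the intersection
matrix are then
\[
\hat G=\begin{pmatrix}Q&X\\X^T&Y\end{pmatrix},\qquad
\hat I=\begin{pmatrix}I&0\\0&I'\end{pmatrix}.
\]
The matrix of the star is $\hat I^{-1}\hat G$ and its square is one,
so $\hat G^{-1}=\hat I^{-1}\hat G\hat I^{-1}$. The upper left block
of this identity reads $(Q-XY^{-1}X^T)^{-1}=I^{-1}QI^{-1}$. Taking
determinants, we get $\det Q\,\det(Q-XY^{-1}X^T)=1$, that is,
\begin{equation}\label{top}
Z^{12}=\frac{\det Q}{\det(Q-XY^{-1}X^T)}\ \ge\ 1~.
\end{equation}
Equality holds only if $X=0$. Thus \emph{no closed geometry, of any
metric or topology, makes $g(E)$ smaller than $g_{\rm IR}$.}

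An exactly solvable example shows that the inequality can be strict.
Regard $T^4$ as a complex torus with K\"ahler form $\omega_0$,
$\omega_0\cdot\omega_0=2$, where the dot denotes the intersection
product. Blow up finitely many points, which attaches bubbles
$\overline{\mathbb{CP}}{}^2$ with classes $\Sigma_i$,
$\Sigma_i\cdot\Sigma_j=-\delta_{ij}$. For small $c_i>0$ there is a
K\"ahler metric in the class $\omega=\omega_0-\sum c_i\Sigma_i$, and
its space $\mathcal H^+$ is spanned by $\omega$ and by the real and
imaginary parts of $dz^1\wedge dz^2$ \cite{GH}. Put
$\delta=\frac12\sum c_i^2$, so that $\omega\cdot\omega=2(1-\delta)$.

The two classes coming from $dz^1\wedge dz^2$ stay self-dual. The
three anti-self-dual classes of the torus have zero intersection
with $\mathcal H^+$ and stay anti-self-dual. All scalar products
involving these five classes are therefore unchanged. For the sixth
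class, $y=\omega_0/\sqrt2$,
\[
\|y\|^2=2\,\frac{(y\cdot\omega)^2}{\omega\cdot\omega}-y\cdot y
=\frac{1+\delta}{1-\delta}~.
\]
Hence $Z^6=(1+\delta)/(1-\delta)>1$, and the bubbles screen the
charge.

\subsection*{\textsf{Landau pole and unification}}

Let us return to $b_2=6$ and restore the term $b_0$. In this section
we assume, as in \cite{M,HR}, that it keeps its flat space form; we
have not derived this. We take $Z$ positive and differentiable, and
$\mathcal F_{E_0}=M$ at the initial scale. Eqs.~(\ref{beta}) and
(\ref{defbeta}) then integrate to
\begin{equation}\label{rg}
\frac{Z(E)}{g^2(E)}-\frac1{g^2(E_0)}
=\frac{2b_0}{(4\pi)^2}\int_{E_0}^EZ(\xi)\,\frac{d\xi}\xi~.
\end{equation}
Only $Z$ itself appears here, so Eq.~(\ref{bound}) applies directly.
If $\varepsilon\ge\varepsilon_0>0$ above $E_0$, the integral is less
than
\[
\int_0^\infty\frac{dt}{2e^{\varepsilon_0t}-1}
=\frac{\ln2}{\varepsilon_0}~.
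\]
For $b_0<0$ there is consequently no Landau pole, and
$g^2=O(E^{-\varepsilon_0})$, provided that
\begin{equation}\label{landau}
\varepsilon_0>2\ln2\;\frac{|b_0|\,g^2(E_0)}{(4\pi)^2}~.
\end{equation}
For the hypercharge $|b_0|=41/6$, and $g\simeq0.48$ at the Planck
scale \cite{Buttazzo}. A dimension deficit of $0.014$ above that
scale is then sufficient, whatever the shape of the set and the
metric.

Two couplings that would meet at $E_*>E_0$ without gravity now meet
at the scale $E_U$ where the integral in Eq.~(\ref{rg}) equals
$\ln(E_*/E_0)$. Since $Z\le1$, we have $E_U\ge E_*$, as found in
\cite{M}. If $\ln(E_*/E_0)\ge(\ln2)/\varepsilon_0$, they do not meet
at any finite energy.

Finally, the fraction of missing cells was estimated in \cite{M} as
$x^2$, with $x=E/E_P$. If we take this as the fraction missing at
resolution $1/E$, then $Z\le(1-x^2)/(1+x^2)$, and
Eq.~(\ref{extremal}) becomes
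\[
\beta_{\rm grav}=-\frac{2x^2}{1-x^4}\;g~.
\]
At small $x$ this has the Robinson--Wilczek form. The additional
factor $1/\ln(E_P/E)$ of \cite{M} is absent. It arises there because
the dimension is defined by a ratio of logarithms rather than by the
local slope in Eq.~(\ref{v}).

\subsection*{\textsf{Concluding remarks}}

The sign of the gravitational correction is decided by what
fluctuates. Metrics and wormholes give no correction,
Eq.~(\ref{one}). Bubbles can only screen, Eq.~(\ref{top}). A loss of
volume antiscreens, by at least the amount in Eq.~(\ref{main}). The
extremal $\beta$ function (\ref{extremal}) begins at the value
$-\varepsilon g$ proposed in \cite{M} and tends to
$-\varepsilon g/2$ when most of the volume is gone. For the random
fractal the correction is at least as strong as $-\varepsilon g$ at
all scales. The dimension alone therefore does not determine
$\beta_{\rm grav}$, and Eq.~(\ref{main}) is the best upper bound
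that it implies.

It also matters which dimension runs. A metric on the full torus may
display a reduced spectral dimension over a wide range of scales and
still has $Z=1$. A positive $f_g$ in a flow equation \cite{FRG,
Giacometti} does not contradict this, since it refers to a coupling
defined with a cutoff on the gauge field as well.

Our results concern the Wilsonian coupling of a minimally coupled
gauge field, in Euclidean signature and with a positive weight for
the geometries. They control the term of $\beta$ linear in $g$ and
say nothing about the higher ones. They also take the geometries as
input. Whether a given gravitational action produces missing volume
or bubbles is a dynamical question that we have not addressed.

\end{document}
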